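\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\SI}{\textsf{SI}}
\newcommand{\proofof}[1]{\subsection*{Proof of #1}}

\begin{document}

\title{Nominal Bisimilarity Minimization Is Equivalent to String Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nominal coalgebras describe automata that store names, such as register automata and
history-dependent automata. They have infinitely many states, but only finitely many orbits
under renaming. Jacobs and Wi{\ss}mann conjectured that their generic minimization algorithm
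can be adapted to such systems. Existing methods take time exponential in the number of
registers, and even for deterministic automata, minimization had only been placed between
graph isomorphism and NP.

We prove the conjecture and determine the complexity of the problem. For every functor that
preserves injections, our algorithm computes $\CO(n+m(\log n+d))$ signatures on a system with
$n$ orbits, $m$ edges and $d$ registers. For all functors built from products, sums,
powersets, weights and name binding, it runs in polynomial time with an oracle for string
isomorphism, and therefore in quasipolynomial time.

The oracle is necessary: string isomorphism reduces to minimizing deterministic nominal
automata, and to bisimilarity in nondeterministic ones. Both problems are thus
polynomial-time equivalent to it. If the names are linearly ordered, minimization takes
polynomial time.
\end{abstract}

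\maketitle

\section{Introduction}

Many state-based systems handle values from an unbounded supply: channel names in process
calculi, nonces in protocols, references in programs. Such a system has infinitely many
states. If it can only store its values and compare them for equality, then states that differ
by a renaming behave alike, and often only finitely many states remain up to renaming. Nominal
sets~\cite{Pitts13} make this idea precise.

As for finite systems, one would like to merge equivalent states before any further analysis.
Minimization and equivalence checking have been studied for
\begin{itemize}
\item history-dependent automata, which model the $\pi$-calculus~\cite{FMP02},
\item deterministic orbit-finite automata~\cite{BKL14,VMR22},
\item register automata~\cite{KF94,MRT15,MRT18}, including a variant whose transitions may
  permute the registers~\cite{BFGT25}.
\end{itemize}

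For finite systems, one algorithm now covers all system types. Jacobs and
Wi{\ss}mann~\cite{JW23} minimize the coalgebras of any computable set functor by computing
$\CO(m\log n)$ signatures of states. They conjecture that their algorithm can be adapted to
orbit-finite coalgebras on nominal sets, a direction also raised in~\cite{WDMS20}.

Two obstacles stand in the way. First, a block of equivalent states can be refined without
losing any orbit, because we may learn that a register matters or that two registers are not
interchangeable. Counting the members of a block, as in Hopcroft's trick~\cite{Hopcroft71},
does not see this kind of progress. Second, a state with $d$ registers can be matched with
another state in $d!$ ways. To our knowledge, all existing deterministic algorithms for these
minimization problems are exponential in $d$, and it was unknown how much of this cost is
inherent. Bisimilarity of register automata with distinct register contents was known to be in
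NP~\cite{MRT15}. Minimization of deterministic register automata with permutations was known
to lie between graph isomorphism and NP~\cite{BFGT25}.

We overcome the first obstacle and determine the exact cost of the second. The answer is
\emph{string isomorphism} (\SI): given a permutation group and two strings, find the group
elements that carry one string to the other. This is the problem through which
Luks~\cite{Luks82} and Babai~\cite{Babai16} attack graph isomorphism. Our results are as follows.
\begin{enumerate}
\item For every functor on nominal sets that preserves injections, minimization needs only
  $\CO(n+m(\log n+d))$ signatures (Theorem~\ref{thm:generic}). For $d=0$ this is the bound
  of~\cite{JW23}.
\item For functors built from products, sums, powersets, monoid weights and name binding,
  minimization takes polynomial time with an \SI{} oracle. Without the oracle, the time is
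  quasilinear in the size of the system and quasipolynomial in the size of a single state's
  description (Theorem~\ref{thm:main}).
\item \SI{} reduces to minimization of deterministic automata and to bisimilarity of
  nondeterministic ones (Theorem~\ref{thm:hard}).
\end{enumerate}
So these problems are not NP-hard unless all of NP has quasipolynomial algorithms. They have
polynomial algorithms if and only if \SI{} has one, which would put graph isomorphism in P.

\paragraph{Outline.}
\begin{description}
\item[Section~\ref{sec:nutshell}:] The problem and the main ideas, informally.
\item[Section~\ref{sec:formal}:] Nominal coalgebras and their behavioural equivalence.
\item[Section~\ref{sec:algorithm}:] The algorithm, its complexity, and related work.
\item[Section~\ref{sec:instances}:] Instances, including two that take polynomial time.
\item[Section~\ref{sec:hardness}:] The matching hardness result.
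\item[Section~\ref{sec:conclusion}:] What remains open.
\end{description}
All proofs are in Appendix~\ref{sec:proofs}.

\section{Nominal Bisimilarity Minimization in a Nutshell}
\label{sec:nutshell}

Consider an automaton that reads names. Its states $r(a,b)$ and $r'(a,b)$ each hold two
distinct names. The state $r(a,b)$ accepts the one-letter words $a$ and $b$, and $r'(a,b)$
accepts only $a$. Then $r(a,b)$ is equivalent to $r(b,a)$, and $r'(a,b)$ is equivalent to
$r'(a,c)$. The minimal automaton stores an \emph{unordered} pair in the first case and a
single name in the second.

A block of a partition therefore consists of a number of registers together with a group of
permutations of those registers. Each control state is assigned a block, and a list that says
which of its registers fill the registers of the block.

\subsection{The naive algorithm}

We start by assuming that all states are equivalent. We then replace the successors of every
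state by their blocks. The result is the \emph{signature} of the state, and states with
different signatures must be separated. This can refine a block in three ways: its control
states fall into several parts, a further register becomes relevant, or its group shrinks. We
repeat until nothing changes.

\subsection{The challenge: signatures up to renaming}

To perform such a step we must decide whether some renaming turns one signature into another,
and find all renamings that fix a given signature. The successors inside a signature are
themselves known only up to the groups of their blocks. A signature may also be an infinite
set, since a state may accept any fresh name. Trying all renamings costs a factor $d!$.

\subsection{Hopcroft's trick with symmetries}

Work arises whenever a control state moves to a new block, because its predecessors then need
new signatures. We let the largest part of a split keep its block, provided that it has the
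same registers and the same group as before. Every move then halves the size of the block,
adds a register, or passes to a proper subgroup. Chains of subgroups of $S_d$ have length
$\CO(d)$, so each control state moves $\CO(\log n+d)$ times.

\subsection{A sketch of the two reductions}

After discarding irrelevant names, a signature is a finite list of patterns. A pattern says
which name sits in which register of a successor, with a wildcard for fresh names. Three
things are arbitrary in this description: the order of the names, the order of the patterns,
and the arrangement of each pattern under the group of its block. Together they form one
permutation group, which acts on the table recording which name occurs in which position. Two
signatures agree up to renaming exactly if their tables are isomorphic under this group. That
is an instance of \SI.

Conversely, a deterministic automaton can test membership in any permutation group by reading
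a permutation of its stored names and sifting it through a stabilizer chain. Every permutation
group is therefore the symmetry group of a state in a small automaton. This is why the answer
is string isomorphism, in which the group is part of the input, rather than graph isomorphism.

\section{Nominal Coalgebra and Bisimilarity, Formally}
\label{sec:formal}

We recall the standard notions~\cite{Pitts13,BKL14}. Fix a countable set $\A$ of \emph{atoms}
that contains the positive integers, and write $[k]=\{1,\dots,k\}$. For finite $S\subseteq\A$,
let $\Fix(S)$ be the group of permutations of $\A$ that fix $S$ pointwise. If the permutations
of $\A$ act on a set, then $S$ \emph{supports} an element $x$ when $\Fix(S)$ is contained in
its stabilizer $\Stab(x)$. In a \emph{nominal set}, every $x$ has a finite support. It then
has a least one, $\supp(x)$. A bijection between finite sets of atoms can be applied to any
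element supported by its domain. Maps between nominal sets are always equivariant, and they
satisfy $\supp(f(x))\subseteq\supp(x)$.

\begin{definition}
Let $F$ be a functor on nominal sets. A \emph{coalgebra} is a nominal set $C$ with a map
$c\colon C\to FC$. A \emph{homomorphism} $h\colon(C,c)\to(C',c')$ is a map with
$F[h]\circ c=c'\circ h$. States $x,y\in C$ are \emph{behaviourally equivalent}, written
$x\sim y$, if some homomorphism identifies them. A map $p\colon C\to P$ is \emph{stable} if
$p(x)=p(y)$ implies $F[p](c(x))=F[p](c(y))$.
\end{definition}

Every homomorphism is stable. We write $\ker p$ for the relation $p(x)=p(y)$. To
\emph{minimize} a coalgebra is to compute a stable map with $\ker p={\sim}$.

\begin{lemma}\label{lem:stable}
Let $F$ preserve injections and let $p\colon C\to P$ be a map.
\begin{enumerate}
\item If $p$ is stable, then it is a homomorphism onto a coalgebra carried by its image. In
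  particular, $\ker p\subseteq{\sim}$.
\item If ${\sim}\subseteq\ker p$, then $x\sim y$ implies $F[p](c(x))=F[p](c(y))$.
\end{enumerate}
\end{lemma}

\begin{definition}
The \emph{standard functors} are given by the grammar
\[
  F ::= X \mid A \mid F\times F \mid F+F \mid \Pow F \mid M^{(F)} \mid [\A]F .
\]
Here $A$ is a constant nominal set with finitely many orbits, and $\Pow$ takes finitely
supported subsets. The functor $M^{(-)}$ takes finite formal sums with coefficients in a
commutative monoid $M$. We assume that elements of $M$ have unique encodings and that lists of
them can be summed in polynomial time. The functor $[\A]$ is name binding: its elements are
written $\langle a\rangle x$, and $\langle a\rangle x=\langle b\rangle y$ if
$(a\;e)x=(b\;e)y$ for a fresh atom $e$. We have $\supp(\langle a\rangle x)=\supp(x)\setminus\{a\}$.
\end{definition}

All standard functors preserve injections.

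\begin{example}\label{ex:automata}
Coalgebras for $2\times\Pow(\A\times X)$ are nondeterministic automata over the alphabet $\A$.
A map is stable exactly if its kernel is a bisimulation that respects acceptance, so $\sim$ is
bisimilarity. If every state has exactly one successor per letter, then $\sim$ is language
equivalence. Minimizing a reachable automaton of this kind gives the minimal deterministic
automaton of its language~\cite{BKL14}.
\end{example}

\section{Nominal Partition Refinement}
\label{sec:algorithm}

\subsection{Representing Abstract Data}
\label{sec:data}

A \emph{presented set} is a finite list of orbits $b$, each with a \emph{degree} $k_b$ and a
group $G_b\le S_{k_b}$ given by generators. Its elements are written $b(u)$ for injective
$u\colon[k_b]\to\A$. We have $b(u)=b(u')$ iff $u'=u\circ g$ for some $g\in G_b$. Permutations
act by $\pi b(u)=b(\pi\circ u)$, and $\supp(b(u))=\im\,u$. Every nominal set with finitely many
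orbits can be presented in this way~\cite{BKL14}.

The carrier $C$ of the input is a presented set with $n$ orbits of degree at most $d$. Orbit
$q$ has the representative $x_q=q(1,\dots,k_q)$. A map $p$ from $C$ to a presented set is
stored as the list of the values $p(x_q)=b(v)$. Then $p(q(u))=b(u\circ v)$.

\subsubsection*{Coalgebra implementation}
For a general functor, the algorithm uses the coalgebra through two operations. The first
gives, for each orbit $q$, a set $\suc(q)$ of orbits such that $c(x_q)$ lies in the image of
$FC_q\to FC$, where $C_q$ is the union of the orbits in $\suc(q)$. We call $q$ a
\emph{predecessor} of these orbits and put $m=\sum_q|\suc(q)|$. The second operation is the
nominal counterpart of the renumbering step of~\cite{JW23}.

\begin{definition}\label{def:renumber}
A \emph{renumbering} of elements $y_1,\dots,y_r$ of a nominal set $Y$ is a presented set $Q$
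with elements $z_1,\dots,z_r$, at least one in each orbit of $Q$, such that
\[
  \pi z_i=z_j \iff \pi y_i=y_j \qquad\text{for all $i,j$ and all permutations $\pi$.}
\]
\end{definition}

Equivalently, $z_i\mapsto y_i$ extends to an injection $Q\to Y$. The \emph{signature} of a
state $x$ under $p$ is the pair $\big(p(x),F[p](c(x))\big)$. The second operation returns a
renumbering of the signatures of $r$ given representatives, and we count this as computing $r$
signatures.

\subsubsection*{Terms}
For a standard functor, the input gives each $c(x_q)$ as a \emph{term}. The leaves of a term
are elements of $C$ or of a presented constant, which may be part of the input. The inner
nodes are pairs, injections, formal sums, bindings $\langle a\rangle t$, and set terms
\[
  \{t_1,\dots,t_r\}_S, \qquad\text{denoting}\qquad \Fix(S)\,t_1\cup\dots\cup\Fix(S)\,t_r .
\]
Thus the atoms outside the finite set $S$ stand for arbitrary distinct names outside $S$. The
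terms are promised to define an equivariant map. We obtain a term for $F[p](c(x_q))$ by
applying $p$ to the leaves, and we take $\suc(q)$ to be the set of orbits of $C$ that occur in
the term. We write $k$ for the largest size of a term, counting nodes, atoms and bits of
weights, and $N$ for the size of the whole input.

\subsubsection*{Permutation groups}
An instance of \SI{} consists of generators of a group $\Gamma\le\Sym(\Omega)$ and two strings
$\chi,\chi'$ indexed by $\Omega$. The task is to compute
\[
  \Iso_\Gamma(\chi,\chi')=\{\gamma\in\Gamma\mid\chi'\circ\gamma=\chi\}.
\]
This set is empty or a coset of the group $\Iso_\Gamma(\chi,\chi)$, and is returned as one
element together with generators of that group. We use the following known results.
\begin{enumerate}
\item[(G1)] From generators of $\Gamma$ one can compute in polynomial time its order, a
  membership test, transversals along a chain of point stabilizers, and a generating set of
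  size at most $|\Omega|^2$~\cite{FHL80}. We keep all generating sets this small.
\item[(G2)] \SI{} is polynomial-time Turing equivalent to deciding whether
  $\Iso_\Gamma(\chi,\chi')$ is empty~\cite{Luks93}.
\item[(G3)] \SI{} can be solved in time $\exp((\log|\Omega|)^{\CO(1)})$~\cite{Babai16}.
\item[(G4)] Within the same bound one can compute a \emph{canonical form} of $\chi$: a string
  in its $\Gamma$-orbit that depends only on that orbit and on the given
  generators~\cite{Babai19}.
\item[(G5)] A strictly descending chain of subgroups of $S_d$ has at most $2d$
  steps~\cite{Babai86}.
\end{enumerate}

\subsection{Optimized Algorithm}

Algorithm~\ref{alg:main} maintains a map $p\colon C\to P$. The orbits of the presented set $P$
are the \emph{blocks}. We say that an orbit $q$ of $C$ \emph{lies in} the block that contains
$p(x_q)$. As in~\cite{JW23}, each orbit of $C$ is \emph{clean} or \emph{dirty}, and one clean
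orbit stands in for all clean orbits of its block.

Renumbering the signatures in a block $B$ divides it into \emph{parts}, one for each orbit of
the renumbering. A part is \emph{faithful} if that orbit has the same degree as $B$ and a
group of the same order. The next lemma shows that this simple test detects whether the
signatures carry more information than $p$ on the part.

\begin{lemma}\label{lem:faithful}
Let $f\colon O\to B$ be a map between single presented orbits. Then $f$ is injective iff
$k_O=k_B$ and $|G_O|=|G_B|$. If $f$ is not injective, then for every $y\in O$, either
$\supp(f(y))\subsetneq\supp(y)$, or the two supports are equal and some permutation of them
fixes $f(y)$ but not $y$.
\end{lemma}

\begin{algorithm}[t]
\caption{Partition refinement for functors on nominal sets}
\label{alg:main}
\begin{algorithmic}
\State Let $p$ send all states to one block of degree $0$, and mark all orbits dirty
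\While{some block $B$ contains a dirty orbit}
  \State $R :=$ the dirty orbits in $B$, and one clean orbit in $B$ if there is any
  \State $(Q,(z_q)_{q\in R}) :=$ a renumbering of the signatures of the $x_q$ for $q\in R$
  \State Divide $R$ into parts according to the orbit of $Q$ that contains $z_q$
  \State Add the other clean orbits in $B$ to the part of the clean member of $R$
  \State Choose a part $D^*$ with the largest number of orbits
  \For{every part $D$, except for $D^*$ if $D^*$ is faithful}
    \If{$D$ is faithful}
      \State Create a copy $B'$ of $B$; for $q\in D$, change $p(x_q)$ from $B(v)$ to $B'(v)$
    \Else
      \State Make the orbit of $Q$ that belongs to $D$ a new block; for $q\in D$, set $p(x_q):=z_q$
    \EndIf
  \EndFor
  \State Mark clean all orbits that were in $B$
  \State Mark dirty all predecessors of orbits that have moved to a new block
\EndWhile
\State \Return $p$
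\end{algorithmic}
\end{algorithm}

The part that contains the clean orbits is always faithful, so $z_q$ is available whenever the
algorithm uses it. We show this together with correctness.

\begin{proposition}\label{prop:correct}
Let $F$ preserve injections. Every iteration of Algorithm~\ref{alg:main} is well defined and
refines $\ker p$. When the algorithm stops, $p$ is stable and $\ker p={\sim}$.
\end{proposition}

\subsection{Computing Signatures}

We now implement renumbering for standard functors, working from the leaves of the terms
upwards. Once the subterms have been renumbered, we are left with \emph{flat} terms: a single
pair, sum, binding or set term whose arguments lie in a presented set $Q$.

For finite $S\subseteq\A$ and $z=b(u)\in Q$, let $u_S$ be the string obtained from $u$ by
replacing all atoms outside $S$ with the symbol $*$. The \emph{$S$-type} of $z$ is
\[
  \tp_S(z)=\big(b,\{u_S\circ g\mid g\in G_b\}\big).
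\]
It is stored as $b$ and one of the strings. Two elements have the same $S$-type iff they lie
in the same $\Fix(S)$-orbit, and this can be tested with one \SI{} call.

Let $t$ be a flat element and $S=\supp(t)$. Its set of \emph{patterns} $\Pi(t)$ consists of
tagged $S$-types:
\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
Flat element $t$ & Patterns $\Pi(t)$\\
\midrule
$(z_1,z_2)$ & $(1,\tp_S(z_1))$ and $(2,\tp_S(z_2))$\\
$\sum_i\mu_iz_i$ with distinct $z_i$ and nonzero $\mu_i$ & $(\mu_i,\tp_S(z_i))$ for all $i$\\
$\langle a\rangle z$ & $(0,\tp_S(z))$\\
a finitely supported set & $(0,\tp_S(z))$ for all $z\in t$\\
\bottomrule
\end{tabular}
\end{center}
It is essential to use the \emph{least} support here. It makes the patterns depend only on the
element and not on the term that describes it.

\begin{lemma}\label{lem:patterns}
For each of the four kinds of flat elements, $t\mapsto(\supp(t),\Pi(t))$ is well defined,
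injective and equivariant. It can be computed from a flat term in polynomial time with an
\SI{} oracle, and there are no more patterns than the term has arguments.
\end{lemma}

Next we turn the patterns into one string. Choose a bijection $e\colon[s]\to S$. List the
patterns without repetition, sorted by tag and orbit. Let the $j$-th pattern have tag
$\theta_j$, orbit $b_j$ and representing string $w_j$. The \emph{profile} of $t$ consists of
$s$ and the list of the pairs $(\theta_j,b_j)$. Let $\Delta$ be the set of positions $(j,i)$
with $i\in[k_{b_j}]$. Let $W$ be the group of all permutations of $\Delta$ of the form
\[
  (j,i)\mapsto(\rho(j),g_j(i)),
\]
where $g_j\in G_{b_j}$ and the permutation $\rho$ preserves the pairs $(\theta_j,b_j)$. This is
a direct product of wreath products, and generators for it are read off from the profile. The
group $\Gamma=S_s\times W$ acts on $\Omega=[s]\sqcup([s]\times\Delta)$. The binary string
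$\chi_t$ has a $1$ exactly at the points $(\alpha,(j,i))$ with $w_j(i)=e(\alpha)$.

\begin{lemma}\label{lem:string}
Let $t,t'$ be flat elements of the same kind, with enumerations $e,e'$ of their supports. If
their profiles differ, they lie in different orbits. Otherwise, for $\sigma\in S_s$, the
bijection $e'\sigma e^{-1}$ maps $t$ to $t'$ iff
$(\sigma,\omega)\in\Iso_\Gamma(\chi_t,\chi_{t'})$ for some $\omega\in W$.
\end{lemma}

The symmetry group that we find at one level of the terms becomes a factor of $W$ at the next
level. Only its generators are passed on, so the instances do not grow with the nesting of
terms or with the number of refinement steps.

\begin{proposition}\label{prop:renumber}
Let $F$ be standard and $P$ presented. A renumbering of $r$ elements of $FP$, given by terms of
size at most $\ell$, can be computed in polynomial time with an \SI{} oracle. Without an
oracle it takes time $r\cdot\exp((\log\ell)^{\CO(1)})$, up to polylogarithmic factors for
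sorting and for handling the names of orbits.
\end{proposition}

\subsection{Complexity Analysis}

\begin{lemma}\label{lem:moves}
In Algorithm~\ref{alg:main}, each orbit of $C$ moves to a new block at most $\log_2n+3d$ times.
\end{lemma}

Apart from initialization, an orbit becomes dirty only when one of its successors moves. This
gives the conjectured adaptation of~\cite{JW23}.

\begin{theorem}\label{thm:generic}
For every functor on nominal sets that preserves injections, Algorithm~\ref{alg:main} minimizes
a coalgebra by computing at most $2n+2m(\log_2n+3d)$ signatures.
\end{theorem}

Combining this with Proposition~\ref{prop:renumber} yields the main upper bound.

\begin{theorem}\label{thm:main}
Let $F$ be a standard functor. For a coalgebra given by terms, one can compute the minimized
coalgebra and the quotient map, and decide whether two given states are behaviourally
equivalent,
\begin{enumerate}
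\item in polynomial time with an \SI{} oracle, and hence in time $\exp((\log N)^{\CO(1)})$;
\item in time $N\cdot(\log N)^{\CO(1)}\cdot\exp\big((\log(k+d))^{\CO(1)}\big)$.
\end{enumerate}
All these algorithms are deterministic.
\end{theorem}

Only the second bound relies on canonical forms (G4).

\subsection{Comparison to related work on the algorithmic level}

\subsubsection*{The Hopcroft line of work.}
Sparing the largest part of a split goes back to Hopcroft~\cite{Hopcroft71} and to Paige and
Tarjan~\cite{PT87}, and was made generic in~\cite{WDMS20}. The main loop of
Algorithm~\ref{alg:main}, with its clean and dirty states, is that of Jacobs and
Wi{\ss}mann~\cite{JW23}. We add the treatment of parts that are not faithful and the
accounting in Lemma~\ref{lem:moves}.

\subsubsection*{The nominal line of work.}
That minimal automata need symmetry groups on their registers was recognized for
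history-dependent automata~\cite{FMP02}. Boja\'nczyk, Klin and Lasota~\cite{BKL14} proved the
general representation theorem and a Myhill--Nerode theorem. Venhoek, Moerman and
Rot~\cite{VMR22} minimize deterministic automata over ordered atoms, with a bound that is
polynomial in the number of orbits and exponential in their degree.

Murawski, Ramsay and Tzevelekos~\cite{MRT15} introduced generating sets and the subgroup chain
bound into the study of register automata, and we take both ideas from them. They guess
generators for a bisimulation and verify the guess, which gives their NP bound. We compute the
generators by refinement. They also prove PSPACE- and EXPTIME-completeness when registers may
be empty or hold duplicates. This is consistent with our bounds, since one control state then
stands for exponentially many orbits. Equivalence of two given deterministic automata can be
tested in polynomial time~\cite{MRT18,BFGT25}. Balachander, Filiot, Gentilini and
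Tzevelekos~\cite{BFGT25} showed that minimizing them is nevertheless as hard as graph
isomorphism. Theorem~\ref{thm:hard} strengthens this kind of hardness to \SI, where it meets
our upper bound.

\subsubsection*{The isomorphism line of work.}
Encoding an isomorphism problem as a string under a wreath product is a standard device in the
tradition of Luks~\cite{Luks82,Luks93}. The closest work to Lemma~\ref{lem:string} is by
Schweitzer and Wiebking~\cite{SW19}, who canonize hereditarily finite objects that contain
cosets, and by Wiebking~\cite{Wiebking20}, who treats sets of cosets in quasipolynomial time.
Their objects are finite. Lemma~\ref{lem:patterns} reduces the infinite sets and the binders in
nominal signatures to finite objects of a similar kind.

\section{Instances}
\label{sec:instances}

\subsection{Instances that use string isomorphism}

\subsubsection*{Register automata}
Consider automata whose registers always hold distinct names. A transition carries a tag from
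a finite set $\Sigma$. It either reads the name in a given register, or reads a name that is in
no register and may store it. These are the automata with single assignment and filled
registers of~\cite{MRT15}. They are coalgebras for $\Pow(\Sigma\times\A\times X)$, with one
orbit per control state and one argument of a set term per transition. The same holds if
transitions may permute or discard registers and the number of registers depends on the
control state.

\begin{corollary}\label{cor:register}
Bisimilarity and minimization for these register automata take quasipolynomial time.
\end{corollary}

\subsubsection*{Orbit-finite automata}
For an orbit-finite alphabet $A$, take $2\times\Pow(A\times X)$. When the states have trivial
groups, giving the terms amounts to listing the orbits of the transition relation. Transitions
may guess any number of fresh names at once.

\subsubsection*{Probabilities and name allocation}
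The functor $\Pow(A\times\mathbb{Q}^{(X)})$ covers Markov decision processes over names, with
finitely supported distributions, up to probabilistic bisimilarity. The functor
$\Pow(\A\times X+[\A]X)$ covers transition systems with both free and binding transitions.

\subsection{Instances in polynomial time}

The oracle is needed only because of symmetries, and there are two natural settings without
them. The first includes $\A+X\times X+[\A]X$, whose coalgebras describe infinite
$\lambda$-terms up to renaming of bound variables.

\begin{proposition}\label{prop:rigid}
Let $F$ be built from $X$, constants with trivial groups, products, sums and binding. Then
minimization takes time $N\cdot(\log N)^{\CO(1)}\cdot(k+d)^{\CO(1)}$.
\end{proposition}

The second setting is that of \emph{ordered atoms}: $\A$ is the set of rationals, and only
monotone permutations are allowed. Least supports still exist, and every orbit is isomorphic
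to the set of increasing tuples of some length~\cite{BKL14}. Terms are defined as before.

\begin{proposition}\label{prop:ordered}
Over ordered atoms, for every standard functor without binding, minimization takes time
$N\cdot(\log N)^{\CO(1)}\cdot(k+d)^{\CO(1)}$.
\end{proposition}

\section{Hardness}
\label{sec:hardness}

The oracle in Theorem~\ref{thm:main} cannot be replaced by anything weaker, even for the
automata of Example~\ref{ex:automata} and even if all groups in the input are trivial.

\begin{theorem}\label{thm:hard}
The decision version of \SI{} reduces, by polynomial-time many-one reductions, to
\begin{enumerate}
\item deciding whether the minimal automaton of a deterministic automaton over $\A$ has at most
  a given number of orbits, and
\item deciding whether two given states of a nondeterministic automaton over $\A$ are bisimilar.
\end{enumerate}
Hence both problems, and minimization itself, are polynomial-time Turing equivalent to \SI.
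\end{theorem}

We also record why the form of the input matters. Our set terms list successors up to
$\Fix(S)$. If a state has a nontrivial group, one could instead list its successors only up to
its whole stabilizer, which can be exponentially shorter. Theorem~\ref{thm:main} does not cover
such \emph{compressed} inputs. Extending it to them would give a quasipolynomial algorithm for
code equivalence, and we know of no such algorithm.

\begin{proposition}\label{prop:codes}
Permutation equivalence of binary linear codes reduces in polynomial time to minimization of
compressed inputs for $2\times\Pow(\A\times X)$.
\end{proposition}

\section{Conclusions and Future Work}
\label{sec:conclusion}

Generic partition refinement extends from sets to nominal sets. The number of signatures grows
only by $\CO(d)$ per edge, and for the standard functors the remaining cost is exactly that of
string isomorphism. Our results are theoretical, and we have not implemented the algorithm. In
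practice one would replace Babai's algorithm by an existing solver for permutation groups.

One case is not settled. The reduction to bisimilarity uses a transition that guesses many
names at once. For the register automata of Corollary~\ref{cor:register}, which acquire one
name per step, we improve the known bound for bisimilarity of two given states from NP to
quasipolynomial time, but we prove neither a polynomial algorithm nor \SI-hardness. It would
also be interesting to treat globally fresh names, branching bisimilarity, and other
structures on the atoms.

\appendix
\section{Omitted Proofs}
\label{sec:proofs}

\proofof{Lemma~\ref{lem:stable}}
(1) Write $p=i\circ e$ with $e$ surjective and $i$ injective. Since $F[i]$ is injective, $e$ is
stable too. So $c'(e(x)):=F[e](c(x))$ is well defined and equivariant, and it makes $e$ a
homomorphism.

(2) Let $h$ be a homomorphism with $h(x)=h(y)$, and write $h=i\circ e$ as above. We have
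$F[h](c(x))=F[h](c(y))$, and so $F[e](c(x))=F[e](c(y))$. Moreover
$\ker e=\ker h\subseteq{\sim}\subseteq\ker p$. Hence $p=r\circ e$ for some map $r$, and applying
$F[r]$ gives the claim. \qed

\proofof{Lemma~\ref{lem:faithful}}
Let $y\in O$. We always have $\Stab(y)\le\Stab(f(y))$ and $\supp(f(y))\subseteq\supp(y)$. Since
$O$ is one orbit, $f$ is injective iff the two stabilizers are equal. The stabilizer of an
element determines its support, so the stabilizers differ if the supports differ, that is, if
$k_O\ne k_B$.

Suppose that both supports equal $S$. Both stabilizers contain $\Fix(S)$ and map $S$ onto
itself, so they are determined by the groups they induce on $S$. These groups are nested and
have orders $|G_O|$ and $|G_B|$. They are equal iff their orders are. If they are not, an
element of the larger group outside the smaller one fixes $f(y)$ but not $y$. \qed

\proofof{Proposition~\ref{prop:correct}}
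We never delete blocks, so $P$ only grows. Since $F$ preserves injections, enlarging $P$ does
not affect which signatures are equal. Write $y(x)$ for the signature of $x$ under the current
map $p$. The map $y$ is equivariant. We show that two invariants hold:
\begin{enumerate}
\item[(I1)] If $x,x'$ lie in clean orbits and $p(x)=p(x')$, then $y(x)=y(x')$.
\item[(I2)] ${\sim}\subseteq\ker p$.
\end{enumerate}
Both hold initially. Consider an iteration for the block $B$, and let $C_B=p^{-1}(B)$.

\emph{The clean orbits.} Suppose that $R$ has a clean member $q$. For any $x$ in a clean orbit
in $B$, there is $\pi$ with $p(x)=p(\pi x_q)$, because $B$ is one orbit. By (I1),
$y(x)=\pi y(x_q)$. So the signatures of all clean orbits in $B$ lie in one orbit $O$, and the
algorithm assigns these orbits to the correct part. Applying (I1) to $\pi x_q$ and $\pi'x_q$
shows that the first projection $O\to B$ is injective. By Lemma~\ref{lem:faithful}, this part is
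faithful. Thus every part that is not faithful is contained in $R$.

\emph{The new map.} Let $p'$ be the map after the iteration. In a part that is not faithful, we
set $p'(x_q)=z_q$. This extends equivariantly, because
$\Stab(x_q)\le\Stab(y(x_q))=\Stab(z_q)$. By Definition~\ref{def:renumber}, $p'$ and $y$ have the
same kernel on the states of this part. On the states of a faithful part, $p'$ has the same
kernel as $p$ by construction, and $p$ has the same kernel as $y$ by Lemma~\ref{lem:faithful}.
Different parts have signatures in different orbits and end up in different blocks. Therefore
\begin{equation}\label{eq:kernel}
  p'(x)=p'(x')\iff y(x)=y(x')\qquad\text{for all }x,x'\in C_B .
\end{equation}
Outside $C_B$ we have $p'=p$, and $p'$ identifies no state in $C_B$ with a state outside it.
Since $p(x)$ is a component of $y(x)$, it follows that $\ker p'\subseteq\ker p$.

\emph{The invariants.} If $x\sim x'$, then $y(x)=y(x')$ by (I2) and Lemma~\ref{lem:stable}(2).
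So (I2) holds for $p'$ by~\eqref{eq:kernel}.

For (I1), let $x,x'$ lie in orbits that are clean after the iteration, with $p'(x)=p'(x')$.
Then $y(x)=y(x')$. For states in $C_B$ this is~\eqref{eq:kernel}. States outside $C_B$ were
already clean before the iteration, and the old invariant applies. Let $q$ be the orbit of $x$.
No orbit in $\suc(q)$ has moved, since otherwise $q$ would be dirty. So $p$ and $p'$ agree on
$C_q$. As $c(x)$ lies in the image of $FC_q$, we get $F[p'](c(x))=F[p](c(x))$. The same holds
for $x'$, which proves (I1) for $p'$.

When the algorithm stops, all orbits are clean, so $p$ is stable by (I1).
Lemma~\ref{lem:stable}(1) and (I2) give $\ker p={\sim}$. \qed

\proofof{Lemma~\ref{lem:patterns}}
Equivariance is immediate from the definition. We treat the four kinds in turn.

\emph{Pairs and sums.} In a sum, first merge equal arguments by adding their weights, and drop
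those of weight zero. Equality of elements of $Q$ is a membership test in a group $G_b$. The
support $S$ is then the union of the supports of the arguments. Their $S$-types contain no $*$
and so determine them.

\emph{Bindings.} Here $S=\supp(z)\setminus\{a\}$. If $\langle a\rangle z=\langle a'\rangle z'$,
then $(a\;e)z=(a'\;e)z'$ for a fresh $e$. Both transpositions fix $S$ pointwise, so
$\tp_S(z)=\tp_S(z')$.

Conversely, let $\langle a\rangle z$ and $\langle a'\rangle z'$ both have support $S$, and let
$z'=\pi z$ with $\pi\in\Fix(S)$. If $a\in\supp(z)$, then $\supp(z')=S\cup\{\pi a\}$. This forces
$a'=\pi a$, and so $\langle a'\rangle z'=\pi\langle a\rangle z=\langle a\rangle z$. If
$a\notin\supp(z)$, then $z'=z$ has support $S$, which contains neither $a$ nor $a'$. Again the
two bindings are equal.

\emph{Sets.} The set $t$ is a union of $\Fix(S)$-orbits, so $S$ and $\Pi(t)$ determine it.
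Suppose that $t$ is given as $\{z_1,\dots,z_r\}_{S_0}$. Then $S\subseteq S_0$, and every member
of $t$ lies in some $\Fix(S_0)z_i\subseteq\Fix(S)z_i$. So the patterns are given by the types
$\tp_S(z_i)$, from which we remove repetitions using the oracle.

It remains to compute $S$. An atom $a\in S_0$ lies outside $S$ iff $S_1=S_0\setminus\{a\}$
supports $t$. This holds iff $\Fix(S_1)z_i\subseteq t$ for every $i$. Let $z_i=b(u)$. The
members of $\Fix(S_1)z_i$ arise from $u_{S_1}$ by filling the positions marked $*$ with distinct
atoms outside $S_1$. At most one of these atoms is $a$. So their $S_0$-types are represented by
$u_{S_1}$ itself and by the strings obtained from it by changing one $*$ into $a$. These are at
most $k_b+1$ types. The inclusion holds iff each of them equals some $\tp_{S_0}(z_j)$, which we
test with the oracle. \qed

\proofof{Lemma~\ref{lem:string}}
Renaming preserves the size of the support and the tags and orbits of the patterns, so it
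preserves the profile. Suppose that the profiles agree. Let $\hat\sigma=e'\sigma e^{-1}$,
extended by $\hat\sigma(*)=*$, and let $\omega\in W$ be given by $\rho$ and the $g_j$. The pair
$(\sigma,\omega)$ lies in $\Iso_\Gamma(\chi_t,\chi_{t'})$ iff
\[
  w_j(i)=e(\alpha)\iff w'_{\rho(j)}(g_j(i))=e'(\sigma(\alpha))
  \qquad\text{for all }\alpha,j,i .
\]
A position holds $*$ iff it holds no atom of the support. So the condition says that
$w'_{\rho(j)}\circ g_j=\hat\sigma\circ w_j$ for all $j$. For a given $\rho$, suitable $g_j$
exist iff $\hat\sigma$ maps the $j$-th pattern of $t$ to the $\rho(j)$-th pattern of $t'$ for
all $j$. Both lists are free of repetitions, so a suitable $\rho$ exists iff
$\hat\sigma\,\Pi(t)=\Pi(t')$. By Lemma~\ref{lem:patterns}, this means $\hat\sigma t=t'$. \qed

\proofof{Proposition~\ref{prop:renumber}}
We use induction on $F$. For $X$ and for constants, the given elements are their own
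renumbering once unused orbits are dropped. For a sum of functors, take the disjoint union of
the renumberings for the two summands.

In the other cases, first renumber all immediate subterms of all the given terms together. For
a product, do this separately for the two components and take the disjoint union. Replace each
subterm by its value in the renumbering. The outermost constructor preserves injections, so the
resulting flat terms denote elements that are mapped injectively and equivariantly to the
original ones. It suffices to renumber these.

Compute supports and patterns by Lemma~\ref{lem:patterns}, and group the elements by orbit
using Lemma~\ref{lem:string}. In each group choose one element $t$, with enumeration
$e\colon[s]\to\supp(t)$. Create an orbit $b$ of degree $s$ whose group $G_b$ is the projection
of $\Iso_\Gamma(\chi_t,\chi_t)$ to $S_s$. The projection is obtained by restricting generators
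to the summand $[s]$ of $\Omega$. Assign $b(e)$ to $t$. For a permutation $\pi$ of $\A$,
\[
  \pi b(e)=b(e)
  \iff \pi(\supp(t))=\supp(t)\text{ and }e^{-1}\pi e\in G_b
  \iff \pi t=t,
\]
where the second step is Lemma~\ref{lem:string}. So $b(e)\mapsto t$ extends to an isomorphism
of orbits. For any other member $t'$ of the group, find
$(\sigma,\omega)\in\Iso_\Gamma(\chi_t,\chi_{t'})$ and assign $b(e'\circ\sigma)$ to $t'$. The
isomorphism sends this element to $e'\sigma e^{-1}t=t'$. We have obtained a renumbering.

The support of a subterm consists of atoms that occur in it. So all degrees are at most $\ell$,
all \SI{} instances have size polynomial in $\ell$, and each term causes polynomially many in
$\ell$, apart from the grouping by orbit. With an oracle, we group by comparing all pairs.
Without one, we derive the generators of $\Gamma$ from the profile by a fixed rule, and sort the
elements by their profile and the canonical form of $\chi_t$. By Lemma~\ref{lem:string}, two
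elements receive the same key iff they lie in the same orbit. The time bound follows from (G3)
and (G4). \qed

\proofof{Lemma~\ref{lem:moves}}
Fix an orbit $q$. Let $T=\supp(p(x_q))\subseteq[k_q]$, and let $K$ be the group of permutations
of $[k_q]$ that fix $p(x_q)$. Since $\ker p$ only becomes finer, $\Stab(p(x_q))$ only shrinks.
So $T$ only grows and $K$ only shrinks. The number of orbits in the block of $q$ never grows.

Suppose that $q$ moves with a part that is not faithful. Its new value $z_q$ has the same
stabilizer as its signature. Apply Lemma~\ref{lem:faithful} to the projection of the signature
to the old value. Either $T$ grows strictly, or $K$ shrinks strictly. By (G5), there are at most
$d+2d$ such moves.

If $q$ moves with a faithful part, that part is not $D^*$, so it contains at most half of the
orbits of the old block. There are at most $\log_2n$ such moves. \qed

\proofof{Theorem~\ref{thm:generic}}
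Initially $n$ orbits are marked dirty. Each move of an orbit marks its predecessors, and the
numbers of predecessors sum to $m$. By Lemma~\ref{lem:moves}, there are at most
$n+m(\log_2n+3d)$ markings. An iteration that cleans $j\ge1$ dirty orbits computes at most
$j+1\le2j$ signatures. This proves termination and the bound. Correctness is
Proposition~\ref{prop:correct}. \qed

\proofof{Theorem~\ref{thm:main} and Corollary~\ref{cor:register}}
A signature is an element of $P\times FP$, and $X\times F$ is standard. Applying $p$ to a leaf
does not increase its number of atoms, so signatures have terms of size $\CO(k+d)$. By
Theorem~\ref{thm:generic} we compute $\CO(N(\log N+d))$ of them, using
Proposition~\ref{prop:renumber}.

For the bookkeeping, keep doubly linked lists of the clean and of the dirty orbits of each
block, their lengths, and a worklist of blocks with dirty orbits. An iteration then touches only
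$R$, the orbits that move, and their predecessors. By Lemma~\ref{lem:moves} there are
$\CO(N(\log N+d))$ such accesses in total. Each costs time polynomial in $d$ and $\log N$,
including the test for faithfulness (G1). This gives both time bounds.

By Lemma~\ref{lem:stable}(1), the minimized coalgebra is carried by the nonempty blocks. Its
structure at $p(x_q)$ is the term for $F[p](c(x_q))$. Two given states are equivalent iff their
images under $p$ are equal, which is a membership test. The corollary is the instance
$\Pow(\Sigma\times\A\times X)$. \qed

\proofof{Proposition~\ref{prop:rigid}}
We show by induction that all groups created by the algorithm are trivial. Consider a flat pair
or binding over a presented set with trivial groups. Its patterns have distinct tags, so $W$ is
trivial. Every atom of the support occurs in some pattern, so a permutation that fixes the
element fixes its support pointwise. Hence the new group is trivial. Enumerating the support in
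order of first occurrence in the patterns gives a canonical form. Every use of (G3) and (G4)
thus becomes a direct comparison of strings, and the bound follows as in
Theorem~\ref{thm:main}. \qed

\proofof{Proposition~\ref{prop:ordered}}
A monotone permutation that maps a finite set onto itself fixes it pointwise. So
$\Stab(x)=\Fix(\supp(x))$ for all $x$, and all groups are trivial. Lemma~\ref{lem:stable},
Lemma~\ref{lem:faithful}, Proposition~\ref{prop:correct} and Theorem~\ref{thm:generic} hold
with the same proofs. In Lemma~\ref{lem:moves} the group $K$ plays no role.

For the $S$-type of $b(u)$, replace each entry of $u$ outside $S$ by the interval of
$\A\setminus S$ that contains it. Again two elements have the same $S$-type iff they lie in the
same $\Fix(S)$-orbit, and now types are compared directly. In the proof of
Lemma~\ref{lem:patterns}, only the test $\Fix(S_1)z_i\subseteq t$ changes. Suppose that $j$
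entries of $z_i$ lie in the interval of $\A\setminus S_1$ that contains $a$. In a member of
$\Fix(S_1)z_i$, the atom $a$ equals one of these $j$ entries or lies in one of the $j+1$ gaps
around them. So there are $2j+1$ types over $S_0$ to look up.

There is only one monotone bijection between two supports of equal size. Renaming the support
to $1,\dots,s$ in order and sorting the patterns therefore gives a canonical form. This replaces
Lemma~\ref{lem:string}, and the bound follows as in Theorem~\ref{thm:main}. \qed

\proofof{Theorem~\ref{thm:hard}}
Let the group of an \SI{} instance act on pairs of a position and a letter, leaving the letter
unchanged. A group element carries one string to the other iff it carries the graph of one to
the graph of the other. So we may assume that we are given $G\le S_d$ with $d\ge1$ and sets
$U_0,U_1\subseteq[d]$, and must decide whether $g(U_1)=U_0$ for some $g\in G$.

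Let $G_i$ be the pointwise stabilizer of $[i]$ in $G$, so that $G_0=G$ and $G_d=1$. For each
$i\in[d]$ and each $j$ in the $G_{i-1}$-orbit of $i$, compute $\tau_{i,j}\in G_{i-1}$ with
$\tau_{i,j}(i)=j$ (G1). Every $g\in G_{i-1}$ is uniquely of the form $\tau_{i,j}g'$ with
$g'\in G_i$, and then $j=g(i)$.

\emph{The automaton.} It has $2d+5$ orbits, all with trivial groups: a sink of degree $0$,
orbits $t_0,\dots,t_d,s_0,s_1$ of degree $d$, and orbits $e_i$ of degree $i$ for $0\le i\le d$.
The initial state is $e_0$, and the accepting states are those in $t_d$. Below, $a$ ranges over
the atoms outside $\im\,u$, and all transitions that are not listed lead to the sink.
\begin{align*}
  t_{i-1}(u)&\xrightarrow{u(j)}t_i(u\circ\tau_{i,j})
    &&\text{whenever $\tau_{i,j}$ is defined},\\
  s_h(u)&\xrightarrow{u(j)}t_d(u)
    &&\text{for $h\in\{0,1\}$ and $j\in U_h$},\\
  s_h(u)&\xrightarrow{a}t_0(u)
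    &&\text{for $h\in\{0,1\}$},\\
  e_i(u)&\xrightarrow{a}e_{i+1}(u,a)
    &&\text{for $i<d$},\\
  e_d(u)&\xrightarrow{a}s_0(u),\qquad e_d(u)\xrightarrow{u(1)}s_1(u).
\end{align*}
The automaton is deterministic, all its states are reachable, and its terms have polynomial size.

\emph{Its languages.} By downward induction on $i$, using the decomposition $g=\tau_{i,j}g'$,
\[
  L(t_i(u))=\{\,u(g(i+1))\cdots u(g(d))\mid g\in G_i\,\}.
\]
Consequently
\[
  L(s_h(u))=\{u(j)\mid j\in U_h\}\ \cup\
  \{\,a\,u(g(1))\cdots u(g(d))\mid a\notin\im\,u,\ g\in G\,\}.
\]
The words of length $d+1$ in $L(s_0(u))$ and in $L(s_1(u'))$ coincide iff $u'=u\circ g$ for some
$g\in G$. In that case the words of length one coincide iff $u(U_0)=u(g(U_1))$. Therefore
\begin{equation}\label{eq:hard}
  s_0(u)\sim s_1(u')\iff u'=u\circ g\ \text{ for some $g\in G$ with $g(U_1)=U_0$.}
\end{equation}

(1) The longest accepted word has length $d-i$ from $t_i$, length $d+1$ from $s_0$ and $s_1$,
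and length $2d+2-i$ from $e_i$. The sink accepts nothing. So $s_0$ and $s_1$ are the only orbits
that minimization can merge. By~\eqref{eq:hard}, the minimal automaton has $2d+4$ orbits if the
instance is positive, and $2d+5$ otherwise.

(2) Add non-accepting states $v_0,v_1$ of degree $0$, with transitions
$v_h\xrightarrow{a}s_h(u)$ for all injective $u$ and all $a\notin\im\,u$. Each needs one set
term with one argument and $S=\emptyset$. If $v_0\sim v_1$, then some $s_0(u)$ is bisimilar to
some $s_1(u')$, and the instance is positive by~\eqref{eq:hard}. Conversely, let $g\in G$ satisfy
$g(U_1)=U_0$. Then $u\mapsto u\circ g$ is a bijection on tuples that preserves images.
By~\eqref{eq:hard} it matches the transitions of $v_0$ with those of $v_1$, so $v_0\sim v_1$.

The Turing equivalences follow from (G2) and Theorem~\ref{thm:main}. \qed

\proofof{Proposition~\ref{prop:codes}}
A code $K\le\mathbb{F}_2^r$ acts on $[r]\times\mathbb{F}_2$ by $\kappa(i,h)=(i,h+\kappa_i)$. We
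use this set to index $2r$ registers. Let $y(u)$ be a deterministic state that accepts exactly
the words $u(i,0)\,u(i,1)$ for $i\in[r]$. This takes four orbits. The language of $y(u)$ is a
perfect matching on $\im\,u$ in which every edge is oriented.

Let $s_K$ be a non-accepting orbit of degree $2r$ with group $K$, and give it the transitions
$s_K(u)\xrightarrow{a}y(u\circ\kappa)$ for $a\notin\im\,u$ and $\kappa\in K$. They form a single
orbit, so the compressed input has polynomial size. Do the same for a second code $K'$.

Then $s_K(u)\sim s_{K'}(u')$ iff the two states lead to the same set of oriented matchings. This
forces $u$ and $u'$ to define the same unoriented matching. So
$u'(i,h)=u(\rho(i),h+\xi_{\rho(i)})$ for a permutation $\rho$ of $[r]$ and a vector $\xi$, and
the condition becomes $\xi+\rho K'=K$. Since $0\in K'$, this implies $\xi\in K$, and hence
$\rho K'=K$. Conversely, if $\rho K'=K$, take $\xi=0$. Thus minimization merges the orbits $s_K$
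and $s_{K'}$ iff the codes are equivalent. \qed

\end{document}
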